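\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{props}[theorem]{Proposition}
\newtheorem*{theoremtype}{Theorem \ref{thm:type}}
\newtheorem*{theoremcotype}{Theorem \ref{thm:cotype}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\St}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Type, cotype and the splitting of interpolation extensions]
{Type, cotype and the splitting of extensions induced by complex
interpolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Corr\^ea's criterion, in terms of Rademacher type,
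for the nontriviality and singularity of the extension induced by a complex
interpolation family. We show that a subspace over which the extension splits
has strictly better type than interpolation predicts. The proof consists of
one application of the Schwarz lemma and an elementary induction, which takes
the place of the Maurey--Pisier theorem. The same argument, applied to a
transposed matrix, gives the criterion for cotype, including singularity and
with no reflexivity assumption.
\end{abstract}

\maketitle

\section{Introduction}

An exact sequence of Banach spaces and bounded operators
\[
0\longrightarrow Y\longrightarrow E\overset{Q}{\longrightarrow} Z
\longrightarrow 0
\]
presents $E$ as a twisted sum of $Y$ and $Z$. One first asks whether the
sequence splits, and then whether it splits at least over some infinite
dimensional subspace of $Z$. Enflo, Lindenstrauss and Pisier \cite{ELP} found
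a sequence with Hilbert spaces at both ends that does not split. Kalton and
Peck \cite{KP} found one that splits over no infinite dimensional subspace.

The second example belongs to a general construction of Rochberg and Weiss
\cite{RW}, which attaches to a complex interpolation space $X_{z_0}$ a twisted
sum $dX_{z_0}$ of that space with itself. Castillo, Ferenczi and Gonz\'alez
\cite{CFG} gave criteria for the singularity of $dX_{z_0}$ in the presence of
a lattice structure or a suitable basis. Corr\^ea \cite{Co} then found a
criterion that involves only Rademacher type. Our purpose is to give a simpler
proof of his theorem.

Let $\St=\{z:0<\operatorname{Re}z<1\}$ and
$\St_j=\{z:\operatorname{Re}z=j\}$ for $j=0,1$. Throughout the paper
$z_0\in\St$ is fixed and $\theta=\operatorname{Re}z_0$. We write $p_W$ for the
supremum of the types of a space $W$, and $q_W$ for the infimum of its
cotypes.

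\begin{theoremtype}
Let $\{(X_z)_{z\in\partial\St},X\}$ be an interpolation family. Assume that
almost every $X_z$ with $z\in\St_j$ has type $p_j$, $j=0,1$, with uniformly
bounded constants, and that $p_0\neq p_1$. Put
$\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$. If $dX_{z_0}$ splits over a
closed subspace $W\subset X_{z_0}$, then $p_W>p$. Consequently:

a) A closed subspace $W$ with $p_W=p$ induces a nontrivial twisted sum. In
particular, $dX_{z_0}$ is nontrivial when $p_{X_{z_0}}=p$.

b) If $X_{z_0}$ is infinite dimensional and all its infinite dimensional
closed subspaces $W$ satisfy $p_W=p$, then $dX_{z_0}$ is singular.
\end{theoremtype}

Parts a) and b) are \cite[Theorem 2.14]{Co}. That theorem also assumes
$p_{X_z}=p_j$, which we shall not use. Its proof goes through a chain of
estimates for Rademacher averages and for the nonlinear map $\Omega$ defining
$dX_{z_0}$ \cite[Lemmas 2.7--2.12]{Co}. It also needs the Maurey--Pisier
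theorem \cite{MP}, to find almost isometric copies of $\ell_p^n$ in $W$ and of
$\ell_{p_j}^n$ in the boundary spaces.

Our proof has two steps. First, a splitting lets us choose analytic
representatives of the vectors of $W$ whose derivatives at $z_0$ depend
linearly on the vector. These derivatives cancel exactly, and the Schwarz lemma
improves the usual interpolation bound by a logarithm (Proposition
\ref{pro:log}). Second, a strict improvement for a single number $n$ of vectors
already gives a better type, by induction (Lemma \ref{lem:boot}). We need no
averaged estimate for $\Omega$, no interpolation theorem for type, and no
copies of $\ell_p^n$. Beyond the construction of $X_{z_0}$, we quote only the
canonical factorization of scalar analytic functions and Kahane's inequality.

The first step applies to any scalar matrix, so it also handles cotype.

\begin{theoremcotype}
Let $(X_0,X_1)$ be a compatible couple of spaces with type greater than $1$.
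Assume that $X_j$ has cotype $q_j$, where $q_0\neq q_1$, and put
$\frac1q=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}$. If $dX_\theta$ splits over
a closed subspace $W\subset X_\theta$, then $q_W<q$. Hence $dX_\theta$ is
nontrivial if $q_{X_\theta}=q$. It is singular if $X_\theta$ is infinite
dimensional and $q_W=q$ for all its infinite dimensional closed subspaces $W$.
\end{theoremcotype}

The nontriviality assertion is \cite[Theorem 3.4]{Co}, where it is obtained
under additional density and reflexivity assumptions by dualizing the scale and
the twisted sum. Like that proof, ours uses Pisier's duality theorem for type
and cotype.

Several ingredients come from earlier work. Multiplying by an exponential to
bring out the logarithm of the ratio of two endpoint bounds is the device of
\cite[Lemma 4.8]{CFG}. Combining it with random signs and an integral norm on
the boundary is Corr\^ea's idea. Proposition \ref{pro:log} is a relative of the
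commutator theorem of \cite{RW}, and its proof starts from the description of
$dX_{z_0}$ by pairs $(f'(z_0),f(z_0))$; see \cite[Section 3.1]{CFG}. Lemma
\ref{lem:boot} is classical in substance and goes back to the
submultiplicativity arguments of \cite{Pi73,MP}. The type $2$ constants with
$n$ vectors have been used to study derived spaces in \cite{Su,MS}. Our
contribution is the shorter route through these ideas.

The rest of this section fixes the setting, which is that of \cite{Co}. Section
\ref{sec:type} treats type and Section \ref{sec:cotype} treats cotype. We end
with examples and a quantitative remark. All spaces are complex.

\subsection{Splitting and singularity}

Consider an exact sequence as above; when $Y=Z$ it is called an
\emph{extension} of $Z$. A closed subspace $W\subset Z$ \emph{induces} the
twisted sum $0\to Y\to Q^{-1}(W)\to W\to0$. This sum is \emph{trivial} if $Y$
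is complemented in $Q^{-1}(W)$, or equivalently if there is a bounded linear
map $s:W\to E$ with $Qs=\mathrm{id}_W$. In that case we say that $E$
\emph{splits over} $W$.

The sequence is \emph{singular} if $Q$ is strictly singular. If $Q$ is an
isomorphism on an infinite dimensional closed subspace $V$, then $(Q|_V)^{-1}$
is a splitting over $Q(V)$. So a sequence that splits over no infinite
dimensional closed subspace is singular.

\subsection{Interpolation families}

Let $P$ be the harmonic measure of $\partial\St$ at $z_0$. An
\emph{interpolation family} $\{(X_z)_{z\in\partial\St},X\}$ consists of Banach
spaces $(X_z,\|\cdot\|_z)$, continuously included in one Banach space $\U$, and
a linear subspace $X\subset\bigcap_zX_z$, subject to two conditions. For each
$x\in X$, the function $z\mapsto\|x\|_z$ is measurable and
$\log^+\|x\|_z\in L_1(P)$. Moreover, $\|x\|_{\U}\le k(z)\|x\|_z$ for all
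$x\in X$, where $k$ is a fixed measurable function with $\log^+k\in L_1(P)$.

Let $\G$ be the space of finite sums $g=\sum\phi_ix_i$, with $x_i\in X$ and
$\phi_i$ in the Smirnov class $N^+(\St)$, such that
\[
\|g\|_{\F}=\esssup_{z\in\partial\St}\|g(z)\|_z<\infty,
\]
and let $\F$ be its completion. As in \cite{CCRSW}, the elements of $\F$ are
analytic functions $\St\to\U$ with boundary values $f(z)\in X_z$ almost
everywhere, and their norm is given by the same formula. Convergence in $\F$
implies locally uniform convergence in $\U$. Both $\G$ and $\F$ are stable
under multiplication by bounded analytic scalar functions.

The interpolation space is $X_{z_0}=\{f(z_0):f\in\F\}$, with the quotient norm.
We keep the standing assumption of \cite{Co}, written there as
$X_{\{z_0\}}=X_{[z_0]}$:
\begin{equation}\label{eq:standing}
\|x\|_{z_0}=\inf\{\|g\|_{\F}:g\in\G,\ g(z_0)=x\}\qquad(x\in X).
\end{equation}

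\subsection{The induced extension}

Fix a conformal map $\psi$ of $\St$ onto the unit disk with $\psi(z_0)=0$, and
put $c=|\psi'(z_0)|$. The following form of the Schwarz lemma is known
(compare \cite[Proposition 1.5 and Lemma 2.3]{Co}). We prove it for
completeness, using outer functions as in \cite{CCRSW}.

\begin{lemma}\label{lem:schwarz}
If $h\in\F$ and $h(z_0)=0$, then $h'(z_0)\in X_{z_0}$ and
\[
\|h'(z_0)\|_{z_0}\le c\Big(\int_{\partial\St}\|h(z)\|_z^2\,dP(z)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $h=\sum\phi_ix_i\in\G$. As $h(z_0)=0$, we may replace each
$\phi_i$ by $\phi_i-\phi_i(z_0)$. Removing a Blaschke factor preserves $N^+$,
by the canonical factorization \cite[Chapter 2]{Du}, so $h/\psi\in\G$. For
$\eta>0$, let $u$ be the outer function with boundary modulus
$\|h(z)\|_z+\eta$. Then $h/(\psi u)$ lies in the unit ball of $\G$, and
evaluating it at $z_0$ gives
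\[
\|h'(z_0)\|_{z_0}\le c\,|u(z_0)|\le c\Big(\int|u|^2\,dP\Big)^{1/2}.
\]
Now let $\eta\to0$.

In general, take $g_n\in\G$ converging to $h$. Then $g_n(z_0)\to0$ in
$X_{z_0}$, so by \eqref{eq:standing} we can subtract a null sequence of $\G$
and arrange that $g_n(z_0)=0$. By the first case, $(g_n'(z_0))$ is Cauchy in
$X_{z_0}$. Its limit in $\U$ is $h'(z_0)$, and the inequality passes to the
limit.
\end{proof}

Choose a bounded homogeneous map $B:X_{z_0}\to\F$ with $(Bx)(z_0)=x$, and put
$\Omega x=(Bx)'(z_0)$. The extension induced by the family is
\[
dX_{z_0}=\{(x,y)\in\U\times X_{z_0}:x-\Omega y\in X_{z_0}\},
\]
with quasinorm $\|x-\Omega y\|_{z_0}+\|y\|_{z_0}$, inclusion $x\mapsto(x,0)$
and quotient map $Q(x,y)=y$. A splitting over $W$ has the form
$w\mapsto(\Lambda w,w)$. It is thus a linear map $\Lambda:W\to\U$ such that
$\Lambda-\Omega$ is a bounded map from $W$ into $X_{z_0}$.

\section{Splitting improves type}\label{sec:type}

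Let $(\epsilon_i)$ be independent random signs. For a random vector $\xi$,
write $\|\xi\|_{L_2}=(\E\|\xi\|^2)^{1/2}$.

\begin{definition}
A Banach space $E$ has \emph{type} $r\in[1,2]$ with constant $K$ if, for all
$m$ and all $x_1,\dots,x_m\in E$,
\begin{equation}\label{eq:type}
\Big\|\sum_{i=1}^m\epsilon_ix_i\Big\|_{L_2}
\le K\Big(\sum_{i=1}^m\|x_i\|^r\Big)^{1/r}.
\end{equation}
We denote by $T_n(E)$ the best constant in \eqref{eq:type} for $r=2$ and $m=n$.
\end{definition}

By Kahane's inequality \cite[Section 6.2]{AK}, the first and second moments of
a Rademacher sum are equivalent up to a universal factor. So this agrees with
the definition by first moments used in \cite{Co}.

For a scalar $m\times n$ matrix $A=(a_{ik})$, let $\|A\|_E$ be the norm of the
operator
\[
\ell_2^n(E)\to\ell_2^m(E),\qquad (x_k)_k\mapsto\Big(\sum_ka_{ik}x_k\Big)_i .
\]
Thus $T_n(E)=\|R_n\|_E$, where $R_n$ is the $2^n\times n$ matrix whose rows are
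the vectors $2^{-n/2}(\pm1,\dots,\pm1)$.

\begin{props}\label{pro:log}
Suppose that $dX_{z_0}$ splits over $W$. There is $C>0$ with the following
property. If $A$ is a scalar matrix and $M_0,M_1>0$ satisfy
$\|A\|_{X_z}\le M_j$ for almost every $z\in\St_j$, $j=0,1$, then
\[
\Big(\Big|\log\frac{M_0}{M_1}\Big|-C\Big)\|A\|_W\le C\,M_0^{1-\theta}M_1^{\theta}.
\]
\end{props}

\begin{proof}
Let $\Lambda$ be a splitting. For $w\in W$, put
$f_w=Bw+\frac{\psi}{\psi'(z_0)}B(\Lambda w-\Omega w)$. Then, for some constant
$L>0$,
\[
f_w(z_0)=w,\qquad f_w'(z_0)=\Lambda w,\qquad \|f_w\|_{\F}\le L\|w\|.
\]
Put $t=\log(M_0/M_1)$ and $M=M_0^{1-\theta}M_1^\theta$, so that
$|e^{t(z-z_0)}|\,M_j=M$ on $\St_j$. Take $(w_k)$ in the unit ball of
$\ell_2^n(W)$, let $y_i=\sum_ka_{ik}w_k$ and $y=(y_i)$, and define $h_i\in\F$
by
\[
h_i(z)=e^{t(z-z_0)}\sum_ka_{ik}f_{w_k}(z)-f_{y_i}(z).
\]
Then $h_i(z_0)=0$ and, since $\Lambda$ is linear,
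\[
h_i'(z_0)=ty_i+\sum_ka_{ik}\Lambda w_k-\Lambda y_i=ty_i .
\]
Almost everywhere on $\partial\St$, the triangle inequality in $\ell_2^m(X_z)$
gives
\[
\Big(\sum_i\|h_i(z)\|_z^2\Big)^{1/2}\le LM+L\|y\|.
\]
Apply Lemma \ref{lem:schwarz} to each $h_i$ and add the squares. We get
$|t|\,\|y\|\le cL(M+\|y\|)$, which is the claim with $C=cL$.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $1\le r\le2$. If $T_n(E)<n^{1/r-1/2}$ for some $n$, then $E$ has type $r$.
\end{lemma}

\begin{proof}
Put $\rho=n^{1/2-1/r}T_n(E)<1$ and $K=n/(1-\rho)$. We prove \eqref{eq:type}
with this $K$ by induction on $m$. We may assume that $\sum\|x_i\|^r=1$ and
$\|x_1\|\ge\dots\ge\|x_m\|$. If $m\le n$, the triangle inequality gives the
bound $n\le K$.

If $m>n$, set aside the first $n$ indices and deal the others into $n$ piles
\[
I_k=\{i:n<i\le m,\ i\equiv k\ (\mathrm{mod}\ n)\},\qquad k=1,\dots,n.
\]
For $i>n$, the number $\|x_i\|^r$ is at most the average of the $n$ preceding
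ones. For distinct indices of one pile, these blocks of $n$ predecessors are
disjoint. Hence $\sum_{i\in I_k}\|x_i\|^r\le1/n$, and by the induction
hypothesis $\xi_k=\sum_{i\in I_k}\epsilon_ix_i$ satisfies
$\|\xi_k\|_{L_2}\le Kn^{-1/r}$.

The $\xi_k$ are independent and symmetric, so multiplying them by new
independent signs does not change their joint distribution. Averaging over the
new signs first, we obtain
\[
\Big\|\sum_{k=1}^n\xi_k\Big\|_{L_2}
\le T_n(E)\Big(\sum_{k=1}^n\|\xi_k\|_{L_2}^2\Big)^{1/2}\le\rho K.
\]
The first $n$ vectors contribute at most $n$, and $n+\rho K=K$.
\end{proof}

\begin{theorem}\label{thm:type}
Let $\{(X_z)_{z\in\partial\St},X\}$ be an interpolation family. Assume that
almost every $X_z$ with $z\in\St_j$ has type $p_j$, $j=0,1$, with uniformly
bounded constants, and that $p_0\neq p_1$. Put
$\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$. If $dX_{z_0}$ splits over a
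closed subspace $W\subset X_{z_0}$, then $p_W>p$. Consequently:

a) A closed subspace $W$ with $p_W=p$ induces a nontrivial twisted sum. In
particular, $dX_{z_0}$ is nontrivial when $p_{X_{z_0}}=p$.

b) If $X_{z_0}$ is infinite dimensional and all its infinite dimensional
closed subspaces $W$ satisfy $p_W=p$, then $dX_{z_0}$ is singular.
\end{theorem}

\begin{proof}
Let $K$ bound the type constants, and put $a=|1/p_0-1/p_1|>0$. By H\"older's
inequality, $T_n(X_z)\le Kn^{1/p_j-1/2}$ almost everywhere on $\St_j$.
Proposition \ref{pro:log}, applied to $R_n$ with these bounds, gives
\begin{equation}\label{eq:gain}
(a\log n-C)\,T_n(W)\le CKn^{1/p-1/2}.
\end{equation}
Fix $n$ with $a\log n>C(1+K)$. Then $T_n(W)<n^{1/p-1/2}$. Since $p_0\ne p_1$,
we have $p<2$, and the strict inequality persists when $p$ is replaced by a
slightly larger $r\le2$. By Lemma \ref{lem:boot}, $W$ has type $r$, so
$p_W>p$.

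Part a) follows at once. Under the hypothesis of b), the extension splits over
no infinite dimensional closed subspace, so it is singular.
\end{proof}

\section{Splitting improves cotype}\label{sec:cotype}

A Banach space $E$ has \emph{cotype} $q\in[2,\infty]$ if
$\|(\|x_i\|)_i\|_{\ell_q}\le K\|\sum\epsilon_ix_i\|_{L_2}$ for some $K$ and all
finite sequences in $E$. A prime on an exponent denotes its conjugate. If $E^*$
has type $r$, then $E$ has cotype $r'$. This follows from the Cauchy--Schwarz
inequality and the identity
$\sum x_i^*(x_i)=\E\langle\sum\epsilon_ix_i^*,\sum\epsilon_ix_i\rangle$.

\begin{props}\label{pro:dual}
Let $\{(X_z)_{z\in\partial\St},X\}$ be an interpolation family. Assume that
$X_z^*$ has type $p_j$ for almost every $z\in\St_j$, $j=0,1$, with uniformly
bounded constants, and that $p_0\ne p_1$. Put
$\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$. If $dX_{z_0}$ splits over
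$W$, then $p_{W^*}>p$, and hence $q_W<p'$.
\end{props}

\begin{proof}
Taking adjoints shows that the transpose of $R_n$ satisfies
$\|R_n^{\top}\|_E=\|R_n\|_{E^*}=T_n(E^*)$ for every Banach space $E$. So
Proposition \ref{pro:log}, applied to $R_n^\top$, gives \eqref{eq:gain} with
$T_n(W^*)$ in place of $T_n(W)$. As before, Lemma \ref{lem:boot} shows that
$W^*$ has type $r$ for some $r>p$. Thus $W$ has cotype $r'<p'$.
\end{proof}

\subsection{Couples}

For a compatible couple $(X_0,X_1)$, take $z_0=\theta$, $\U=X_0+X_1$ and
$X_z=X_j$ on $\St_j$. One may define $X_\theta$ and $dX_\theta$ with
Calder\'on's space of functions \cite[Section 4.1]{BL} in the role of $\F$, and
everything above remains valid. Indeed, we used only Lemma \ref{lem:schwarz}
and stability under multiplication by $\psi$ and $e^{tz}$. The stability is
clear. For the lemma, note that $h/\psi$ belongs to Calder\'on's space when $h$
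does and $h(\theta)=0$, and apply to it the inequality
$\|f(\theta)\|_\theta\le\int\|f(z)\|_z\,dP(z)$ of \cite[Lemma 4.3.2]{BL}.

To pass from the cotype of the endpoints to the type of their duals, we quote
the following result.

\begin{theorem}[Pisier \cite{Pi82}]\label{thm:pisier}
If a Banach space has type greater than $1$ and cotype $q$, then its dual has
type $q'$.
\end{theorem}

\begin{theorem}\label{thm:cotype}
Let $(X_0,X_1)$ be a compatible couple of spaces with type greater than $1$.
Assume that $X_j$ has cotype $q_j$, where $q_0\neq q_1$, and put
$\frac1q=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}$. If $dX_\theta$ splits over
a closed subspace $W\subset X_\theta$, then $q_W<q$. Hence $dX_\theta$ is
nontrivial if $q_{X_\theta}=q$. It is singular if $X_\theta$ is infinite
dimensional and $q_W=q$ for all its infinite dimensional closed subspaces $W$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pisier}, Proposition \ref{pro:dual} applies with
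$p_j=q_j'$, and then $p'=q$. The last two assertions follow as in Theorem
\ref{thm:type}.
\end{proof}

\section{Examples}

Let $s_0\neq s_1$ be both in $[1,2]$ or both in $[2,\infty)$, and put
$\frac1s=\frac{1-\theta}{s_0}+\frac{\theta}{s_1}$.

\subsection{Sequence spaces}

Every infinite dimensional closed subspace $W$ of
$\ell_s=(\ell_{s_0},\ell_{s_1})_\theta$ contains a copy of $\ell_s$. So $p_W=s$
in the first case and $q_W=s$ in the second. Theorems \ref{thm:type} and
\ref{thm:cotype} therefore recover the singularity of the Kalton--Peck
extension of $\ell_s$ \cite{KP} for all $1<s<\infty$, $s\ne2$.

\subsection{Function spaces}

In the same way, the extension of $L_s=(L_{s_0},L_{s_1})_\theta$ over $[0,1]$
is nontrivial. For $s<r<2$ it is known to split over a copy of $\ell_r$; see
\cite[Section 4.2]{Co} and the references there. Thus the gap $p_W-p$ in
Theorem \ref{thm:type} can be arbitrarily small.

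\section{Final remarks}

The proof bounds that gap in terms of the splitting. Let $W\ne\{0\}$, keep the
notation of \eqref{eq:gain}, and put $b=C(1+eK)/a$ and $n=\lceil e^b\rceil$.
Then $b\le\log n\le b+1$, so
\[
1\le T_n(W)\le e^{-1}n^{1/p-1/2}\le n^{1/p-1/(b+1)-1/2}.
\]
Lemma \ref{lem:boot} now gives
\[
\frac1p-\frac1{p_W}\ge\frac{a}{a+C(1+eK)}.
\]
Since $C$ is controlled by the norm of the splitting, splittings over subspaces
$W$ with $p_W$ approaching $p$ must have norms tending to infinity.

\end{document}
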